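\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,mathrsfs,bm}

\newcommand{\freq}{\mathfrak{w}}
\newcommand{\mom}{\mathfrak{q}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\rt}{\tilde{\rho}}
\newcommand{\Vt}{\tilde{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{On exponentially long-lived time-crystal modes from semi-holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We solve analytically for the long-lived oscillating modes of a M\"uller--Israel--Stewart fluid coupled through effective metrics to a planar AdS$_4$ black brane. Mitra, Mondkar, Mukhopadhyay and Soloviev found such modes numerically at low temperature, and fitted a power law to their damping in the shear channel. We show that the sound channel of the same model contains modes whose lifetime is exponential in $\omega/T$, the scaling characteristic of prethermalization. At one phase velocity the fluid moves without shear, and the mode can decay only by tunnelling to the horizon. For the parameters used by those authors, the lifetime diverges at least as fast as $\exp[\mathrm{const}\,(T_c-T)^{-1/3}]$ at a finite temperature $T_c$ above their low-temperature window. When the fluid has parametrically fewer degrees of freedom than the holographic sector, exponential lifetimes occur over a whole interval of temperatures. We also derive the exact low-temperature law in the shear channel. The damping exponent is $3$, with a logarithmic factor that accounts for the fitted value $2.384$.}

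\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Holography describes a strongly coupled plasma by a black brane, whose horizon absorbs a typical perturbation in a time of order $1/T$. In semi-holography~\cite{FP,IM,BGM,KMPRS} the plasma is coupled self-consistently to a weakly interacting sector, so that the boundary conditions of the brane become dynamical. The hybrid system can have collective modes that neither part has alone~\cite{MMRS,MMMS}. This paper determines how long some of these modes live. We first recall the relevant earlier work and then state our results.

\paragraph{Prethermal time crystals:} Persistent oscillations are excluded in thermal equilibrium~\cite{WO}, but they can survive for very long times in a prethermal state~\cite{EBN}. The signature of prethermalization is a lifetime that grows \emph{exponentially} with the ratio of a large frequency to the local energy scale~\cite{ADHH}.

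\paragraph{Time-crystal modes in semi-holography:} Mitra, Mondkar, Mukhopadhyay and Soloviev~\cite{MMMS} computed numerically the quasinormal modes (QNM) of a M\"uller--Israel--Stewart (MIS) fluid coupled with strength $\gamma$ to an AdS$_4$ black brane. They found nearly undamped pairs and interpreted them as prethermal time crystal (PTC) modes of an undriven system. Write
\begin{equation}
\freq=\frac{\omega}{\pi T},\qquad \mom=\frac{q}{\pi T},\qquad \cg=\gamma T^3 .
\end{equation}
In the shear channel the damping has a minimum at a momentum $\mom_g$, and their fits give $|\im\freq_g|\propto\cg^{2.384}$ and $\mom_g\propto\cg^{-0.8}$. In the sound channel they report $|\im\freq|\lesssim0.0035$ for $0.0001\lesssim\cg\lesssim0.0015$. To our knowledge these are the strongest results on the problem. They are numerical, they concern low temperatures, and they do not exhibit an exponential lifetime.

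\paragraph{Long-lived modes of black holes:} AdS black holes with spherical horizons have exponentially long-lived modes, trapped outside the centrifugal barrier~\cite{FL,MCMMZ}. A planar AdS$_4$ brane with a fixed boundary metric has no such trapping, and its damping rates fall only as $q^{-1/5}$~\cite{FL}. The nonlinear consequences of this tail were studied recently in~\cite{CS}. A different source of long-lived modes is a Chern--Simons coupling in a magnetic field~\cite{WY}.

We use two known ideas. The first is that holographic spectral functions are exponentially small at large spacelike momenta~\cite{SS}. The second is that the coupling of a mode to a decay channel can vanish by interference at an isolated wavevector, as for bound states in the continuum~\cite{FW,Hsu}. The new observation is that the semi-holographic coupling makes both happen to the same mode.

\paragraph{Summary of results:} We reduce the linearized hybrid system, in both channels and at arbitrary temperature, to explicit equations containing one function of the Regge--Wheeler problem. In the sound channel there is a phase velocity at which the hard fluid has no shear and hence no viscous loss. We call it a \emph{dark point}. When it lies below the light speed of the soft sector, a mode of large momentum with this velocity has frequency $\pm\omega_*-i\Gamma_*$, where
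\begin{equation}\label{eq:intro}
\Gamma_*\lesssim\omega_*\,e^{-\alpha\,\omega_*/T}.
\end{equation}
The constant $\alpha$ and the prefactor are given in eq.~\eqref{eq:main}. We establish the following.
\begin{enumerate}
\item For the parameters of~\cite{MMMS} there is a temperature $T_c$, with $0.029<\gamma T_c^3<0.044$, such that $0<\Gamma_*/T\le\exp[-\mathrm{const}\,(1-T/T_c)^{-1/3}]$ as $T\uparrow T_c$.
\item Let $n_1$ and $n_2$ count the degrees of freedom of the soft and hard sectors. As $n_2/n_1\to0$, $\ln(\omega_*/\Gamma_*)$ grows as $(n_1/n_2)^{1/3}$ at \emph{every} temperature with $(3-\sqrt7)/8<\gamma n_1T^3<1/2$.
\item The shear modes of~\cite{MMMS} obey $|\im\freq_g|\propto\cg^3\ln^{9/2}(1/\cg)$ and $\mom_g\propto\cg^{-5/6}\ln^{-1/4}(1/\cg)$ as $\cg\to0$, with explicit coefficients.
\end{enumerate}
Like the results of~\cite{MMMS}, these are statements about the linear spectrum at large $N$. All numbers below are either quoted from~\cite{MMMS} or obtained by substitution in closed formulae.

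Section~\ref{sec:setup} sets up the model and section~\ref{sec:qnm} derives the dispersion relations. Section~\ref{sec:results} contains the results, and section~\ref{sec:discussion} discusses their scope. The bulk calculation and two estimates are in the appendices.

\section{The semi-holographic framework}\label{sec:setup}

\subsection{Effective metric coupling}

The soft (holographic) and hard (MIS) sectors live in $2+1$ dimensions, in effective metrics $g_{\mu\nu}$ and $\tilde g_{\mu\nu}$. Each stress tensor is traceless and conserved in its own metric. With $P^{\mu\nu}=\sqrt{-g}\,t^{\mu\nu}$, the coupling is~\cite{KMPRS,MMMS}
\begin{equation}\label{eq:coupling}
\tilde g_{\mu\nu}=\eta_{\mu\nu}+\gamma\big(\eta_{\mu\alpha}\eta_{\nu\beta}-\mathscr R\,\eta_{\mu\nu}\eta_{\alpha\beta}\big)P^{\alpha\beta},\qquad \gamma>0,\quad\mathscr R>1,
\end{equation}
together with its \emph{mirror}, the equation obtained by exchanging tilded and untilded quantities. In both sectors we use the Landau decomposition
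\begin{equation}\label{eq:landau}
t^{\mu\nu}=p\,(3u^\mu u^\nu+g^{\mu\nu})+\Pi^{\mu\nu},\qquad p=n_1T_1^3,\qquad\tilde p=n_2T_2^3 .
\end{equation}
For the soft sector this is only a choice of variables and involves no gradient expansion. We absorb $N^2$ into $\gamma$, so that $n_1=32\pi^3/27$. The hard sector obeys
\begin{equation}\label{eq:MIS}
(\tilde\tau\,\tilde u\cdot\tilde\nabla+1)\,\tilde\Pi^{\mu\nu}=-\tilde\eta\,\tilde\sigma^{\mu\nu},\qquad T_2\tilde\eta=3C_\eta\tilde p,\qquad T_2\tilde\tau=C_\tau ,
\end{equation}
with fixed $C_\eta,C_\tau>0$ and $c^2:=C_\eta/C_\tau<1$. The parameters of~\cite{MMMS} are $\mathscr R=2$, $n_2=1$, $C_\eta=10/(4\pi)$ and $C_\tau=5C_\eta$.

\subsection{Thermal equilibrium of the hybrid model}

Take $g_{\mu\nu}=\mathrm{diag}(-a^2,b^2,b^2)$ and its mirror, and define
\begin{equation}
\rho=\frac{\gamma p}{a},\qquad\rt=\frac{\gamma\tilde p}{\tilde a},\qquad\epsilon=\rho\rt,\qquad\xi=2(3\mathscr R-1)\epsilon .
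\end{equation}
Then $\gamma P^{\mu\nu}=\rho\,\mathrm{diag}(2b^2,a^2,a^2)$, and eq.~\eqref{eq:coupling} is linear in $a^2,b^2,\tilde a^2,\tilde b^2$. Its solution is\footnote{We work from the covariant equation~\eqref{eq:coupling}. The component equations printed in~\cite{MMMS} have $1-b^2$ where eq.~\eqref{eq:coupling} and ref.~\cite{KMPRS} give $b^2-1$.}
\begin{equation}\label{eq:eq}
a^2=\frac{1-2\rt}{1-\xi},\qquad b^2=\frac{1+\rt}{1-\xi},\qquad\gamma n_1(aT_1)^3=\frac{\rho\,(1-2\rt)^2}{(1-\xi)^2},
\end{equation}
and the mirror relations, with $0<\rho,\rt<1/2$ and $\xi<1$. The squared light speeds of the two sectors are
\begin{equation}
V=\frac{a^2}{b^2}=\frac{1-2\rt}{1+\rt},\qquad\Vt=\frac{1-2\rho}{1+\rho}.
\end{equation}
An equivalent parametrization in four dimensions appears in~\cite{KMPRS}. Eq.~\eqref{eq:eq} also covers the pseudo-equilibria of~\cite{MMMS2}. Global equilibrium means $aT_1=\tilde aT_2=T$, that is
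\begin{equation}\label{eq:global}
\frac{\rt}{(1-2\rt)^2}=\frac{n_2}{n_1}\,\frac{\rho}{(1-2\rho)^2}.
\end{equation}

\section{Computation of the hybrid dispersion relations}\label{sec:qnm}

Consider perturbations proportional to $e^{-i\omega t+iqy}$, and let $U=\omega^2/q^2$ be the squared phase velocity. We treat both channels together with the notation
\begin{center}
\begin{tabular}{l|cccc}
&$G_v$&$G_d$&$v$&$\Pi$\\\hline
shear&$\delta g_{tx}$&$\delta g_{xy}$&$u^x/u^t$&$\Pi^x{}_y$\\
sound&$\delta g_{ty}$&$\frac12(\delta g_{yy}-\delta g_{xx})$&$u^y/u^t$&$\Pi^y{}_y$
\end{tabular}
\end{center}
In each sector we introduce a rescaled velocity, stress and strain,
\begin{equation}
\phi=\frac{b^2q\,v}{\omega},\qquad\varpi=\frac{a^2\Pi}{3p},\qquad e=\phi-G_d .
\end{equation}
Bold letters denote pairs, for example $\bm\phi=(\phi,\tilde\phi)$. The relevant component of the shear tensor is $i\omega e/(ab^2)$. Both $e$ and $\varpi$ vanish in equilibrium and are invariant under linearized diffeomorphisms and Weyl transformations of their sector.

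The spatial vector and traceless parts of eq.~\eqref{eq:coupling} read
\begin{equation}
\tilde G_v=-\rho\Big(\frac{3\omega}{q}\phi+G_v\Big),\qquad\tilde G_d=\rho\,(3\varpi-VG_d).
\end{equation}
Solving these together with their mirrors gives
\begin{equation}\label{eq:kin}
\bm\phi+\frac q\omega\bm G_v=\mathsf M\bm\phi,\qquad\bm e=\bm\phi+\mathsf N\bm\varpi,
\end{equation}
where
\begin{equation}
\mathsf M=\frac1{1-\epsilon}\begin{pmatrix}1+2\epsilon&-3\rt\\-3\rho&1+2\epsilon\end{pmatrix},\qquad
\mathsf N=\frac3{1-\epsilon V\Vt}\begin{pmatrix}\epsilon\Vt&-\rt\\-\rho&\epsilon V\end{pmatrix}.
\end{equation}
The momentum density is $t^t{}_i=3p(b^2v+G_v)/a^2$, so momentum conservation becomes
\begin{equation}\label{eq:momentum}
U\,\mathsf M\bm\phi=\bm\varpi+\bm\vartheta .
\end{equation}
Here $\vartheta=a^2\,\delta\ln(\sqrt{-g_{tt}}\,T_1)$ in the sound channel and $\vartheta=0$ in the shear channel.

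The remaining dynamics of each sector is a single stress--strain relation,
\begin{equation}\label{eq:const}
\varpi=V\nu\,e,\qquad\tilde\varpi=\Vt\tilde\nu\,\tilde e,\qquad\tilde\nu=\frac{\pi C_\eta\freq}{i+\pi C_\tau\freq}.
\end{equation}
The expression for $\tilde\nu$ follows from eq.~\eqref{eq:MIS} in both channels. To give $\nu$, we measure frequency and momentum in units of the horizon radius,
\begin{equation}
\Omega=\tfrac34\freq,\qquad k=\tfrac34\sqrt V\,\mom,\qquad s^2:=1-\frac{\Omega^2}{k^2}=1-\frac UV .
\end{equation}
Let $f=1-z^3$ and $r=\int_0^z dz/f$, with the boundary at $z=0$ and the horizon at $z=1$. Let $\Psi$ be the ingoing solution of the Regge--Wheeler equation, and $m$ its logarithmic derivative at the boundary:
\begin{equation}\label{eq:RW}
\partial_r^2\Psi=\big[k^2(s^2-z^3)-3zf\big]\Psi,\qquad\Psi\underset{r\to\infty}{\simeq}e^{i\Omega r},\qquad m=\frac{\partial_r\Psi}{\Psi}\Big|_{r=0}.
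\end{equation}
Appendix~\ref{app:bulk} shows that
\begin{equation}\label{eq:nu}
\nu_{sh}=\frac{\Omega^2m}{k^2m-3},\qquad
\nu_{so}=\frac{\Omega^2}{k^2}-\frac12+\Delta,\qquad
\Delta=\frac{3\,(3k^2-6\Omega^2-k^4m)}{k^2\,(k^6-6k^2m+18)} .
\end{equation}
That one function controls both channels reflects the known duality between axial and polar perturbations in four dimensions~\cite{Bakas}.

\subsection{Shear channel}

Eqs.~\eqref{eq:kin} and~\eqref{eq:momentum} give $U\bm e=(U\mathsf N+\mathsf M^{-1})\bm\varpi$. With $X=U/(1-\epsilon V\Vt)$ and $Y=1/(1-4\epsilon)$,
\begin{equation}
U\mathsf N+\mathsf M^{-1}=\begin{pmatrix}1+3\epsilon(2Y+\Vt X)&3\rt\,(Y-X)\\3\rho\,(Y-X)&1+3\epsilon(2Y+VX)\end{pmatrix}.
\end{equation}
We combine this with eq.~\eqref{eq:const} and use $U/(V\nu_{sh})=1-3/(k^2m)$. The condition for a nonzero solution is
\begin{equation}\label{eq:shear}
-\epsilon k^2m\,\cW=1,\qquad\cW=2Y+\Vt X+\frac{3(Y-X)^2}{U/(\Vt\tilde\nu)-1-3\epsilon(2Y+VX)} .
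\end{equation}

\subsection{Sound channel}

At linear order, $v$, $\Pi$, $G_v$ and $G_d$ do not enter the $tt$ component or the spatial trace of eq.~\eqref{eq:coupling}. Therefore eq.~\eqref{eq:eq} holds pointwise, with $a^2=-g_{tt}$ and $b^2=\frac12(g_{xx}+g_{yy})$. Energy conservation reads $\partial_t\,\delta\ln(b^2T_1^2)+\partial_yv=0$, or $\phi=b^2\,\delta\ln(b^2T_1^2)$. Define
\begin{equation}
\lambda=\delta\ln\frac{\rho}{(1-\xi)^2},\qquad\zeta=\frac{2\xi}{1+3\xi},\qquad j=\frac{\rho\,(8\rho-1)}{1-2\rho},\qquad B=2+2\rho+\zeta j,
\end{equation}
and their mirrors. Then $\delta\ln\rt=(1-\zeta)\tilde\lambda-\zeta\lambda$, and varying eq.~\eqref{eq:eq} gives
\begin{equation}
3(1-\xi)\,\vartheta=(1-2\rt)\lambda-4\rt\,\delta\ln\rt,\qquad
3(1-\xi)\,\phi=2(1+\rt)\lambda-\tilde j\,\delta\ln\rt .
\end{equation}
Eliminating $\lambda$ and $\tilde\lambda$, we obtain $\bm\vartheta=\mathsf H\bm\phi$ with
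\begin{equation}\label{eq:H}
\begin{gathered}
H_{12}=-\kappa\rt,\qquad H_{21}=-\kappa\rho,\qquad\kappa=\frac{9(1-\zeta)}{B\tilde B-(1-\zeta)^2j\tilde j},\\
H_{11}=\frac{1-2\rt(1-2\zeta)-\kappa(1-\zeta)\rt\,j}{\tilde B},\qquad
H_{22}=\frac{1-2\rho(1-2\zeta)-\kappa(1-\zeta)\rho\,\tilde j}{B}.
\end{gathered}
\end{equation}
Eqs.~\eqref{eq:kin} and~\eqref{eq:momentum} now become
\begin{equation}\label{eq:K}
\bm\varpi=\mathsf L\bm\phi=\mathsf K\bm e,\qquad\mathsf L=U\mathsf M-\mathsf H,\qquad\mathsf K=\mathsf L\,(1+\mathsf N\mathsf L)^{-1}.
\end{equation}
The entries of $\mathsf K$ are real rational functions of $U$, fixed by equilibrium data. The matrices $\mathsf M$, $\mathsf N$ and $\mathsf H$ are symmetric for the product $\langle\bm v,\bm w\rangle=\rho\,v_1w_1+\rt\,v_2w_2$. Hence so is $\mathsf K$, that is, $\rho K_{12}=\rt K_{21}$. With eqs.~\eqref{eq:const} and~\eqref{eq:nu}, the sound modes satisfy
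\begin{equation}\label{eq:sound}
\cA(U)-V\Delta=\frac{K_{12}K_{21}}{K_{22}-\Vt\tilde\nu},\qquad\cA(U):=K_{11}-U+\frac V2 .
\end{equation}

\section{Results}\label{sec:results}

We use two tools in both channels.
\begin{itemize}
\item \emph{Tunnelling estimate} (proved in appendix~\ref{app:wkb}). Fix $s_1<1$. There are $\theta_0,\Lambda_0>0$ with the following property. If $k>0$, $|s|\le s_1$, $|\arg s|\le\theta_0$ and $\Lambda:=k|s|^{5/3}\ge\Lambda_0$, then $m$ is holomorphic in $s$ and, uniformly,
\begin{equation}\label{eq:m}
m=-ks\,\big(1+O(\Lambda^{-1})\big).
\end{equation}
If $s$ is also real, then
\begin{equation}\label{eq:Imm}
\im m=ks\,e^{-2S}\big(1+O(\Lambda^{-1})\big),\qquad S=ks^{5/3}I(s),\qquad I(s)=\int_0^1\frac{\sqrt{1-t^3}}{1-s^2t^3}\,dt .
\end{equation}
\item \emph{Location of a zero.} Let $D$ be holomorphic on the disc $|w-w_0|\le\varrho$. Suppose that $|D'/d-1|\le\eta\le\frac12$ there and that $|D(w_0)|\le|d|\varrho/2$. Then $w\mapsto w-D(w)/d$ is a contraction of the disc, so $D$ has exactly one zero in it, at
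\begin{equation}\label{eq:newton}
w=w_0-\frac{D(w_0)}{d}\,\big(1+O(\eta)\big).
\end{equation}
\end{itemize}
We take $\re\omega>0$. By reality and reflection symmetry, each mode has a partner at $-\bar\omega$. We write $x\asymp y$ when $x/y$ is bounded above and below by positive constants.

\subsection{Shear channel}

\paragraph{The modified k-gap branch:} Define
\begin{equation}\label{eq:F}
\cF(s)=3s-s^3+\frac{3c^2s^5}{1-c^2-s^2},
\end{equation}
which increases from $0$ to $\infty$ on $0<s<\sqrt{1-c^2}$. Given $\mom$, define $s_0$ and $\Lambda$ by
\begin{equation}\label{eq:s0}
n_1n_2\,\cg^2\big(\tfrac34\mom\big)^3\cF(s_0)=1,\qquad\Lambda=ks_0^{5/3}.
\end{equation}
\emph{Fix $s_1<\sqrt{1-c^2}$ and a large constant $\Lambda_1$, and let $\cg$ be small. For every momentum in the window $s_0\le s_1$, $\Lambda\ge\Lambda_1$, there are a real $s=s_0(1+O(\Lambda^{-1}))$ and a QNM with}
\begin{equation}\label{eq:sheardisp}
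\re\freq=\mom\sqrt{1-s^2},\qquad
-\im\freq=\frac1{\cF'(s)}\left[\frac{3c^2s^6}{\pi C_\tau(1-c^2-s^2)^2}+\frac{\mom\,s\,\cF(s)}{\sqrt{1-s^2}}\,e^{-2S}\right],
\end{equation}
\emph{both up to a factor $1+O(\Lambda^{-1})$.} The first term is viscous loss in the hard sector. The second is tunnelling to the horizon.

To prove this, note that $V,\Vt,Y=1+O(\cg)$ and $\epsilon=n_1n_2\cg^2(1+O(\cg))$. Eq.~\eqref{eq:s0} gives $\Lambda^3\asymp s_0^4/\cg^2$, so $\cg/s_0^2=O(\Lambda^{-3/2})$. Work on a disc about $s_0$ whose radius is a small fixed multiple of $s_0$. There
\begin{equation}
Y-X=s^2\big(1+O(\Lambda^{-1})\big),\qquad\frac1{\tilde\nu}=\frac1{c^2}\Big(1+\frac{i}{\pi C_\tau\freq}\Big),\qquad|\freq|\asymp k\ge\Lambda .
\end{equation}
Thus $s\cW=\cF(s)(1+O(\Lambda^{-1}))$, and eq.~\eqref{eq:m} gives
\begin{equation}
D(s):=-\epsilon k^2m\cW-1=\frac{\cF(s)}{\cF(s_0)}-1+O(\Lambda^{-1}).
\end{equation}
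Since $s\cF'/\cF\asymp1$, the real part of $D$ vanishes at some real $s=s_0(1+O(\Lambda^{-1}))$. By Cauchy's estimate, $D'=(\cF'/\cF)(1+O(\Lambda^{-1}))$ within a distance $O(s_0/\Lambda)$ of this point. At the point itself $\im D=\tan[\arg(-m)+\arg\cW]$. Up to factors $1+O(\Lambda^{-1})$, eqs.~\eqref{eq:Imm} and~\eqref{eq:shear} give
\begin{equation}
\arg(-m)=-e^{-2S},\qquad\arg\cW=-\frac{s}{\cF}\,\frac{3c^2s^4(1-s^2)}{\pi C_\tau\freq\,(1-c^2-s^2)^2}.
\end{equation}
Both are $O(\Lambda^{-1})$ and they have the same sign, so no cancellation occurs. Eq.~\eqref{eq:newton} displaces the zero by $\delta s=-i(\cF/\cF')\,\im D\,(1+O(\Lambda^{-1}))$. Using $\delta\freq\simeq-\freq\,s\,\delta s/(1-s^2)$ gives eq.~\eqref{eq:sheardisp}.

As $s\to\sqrt{1-c^2}$ with $S$ large, eq.~\eqref{eq:sheardisp} reduces to $\freq=c\,\mom-i/(2\pi C_\tau)$, the k-gap mode of the decoupled fluid. We can also compare with the data point quoted in~\cite{MMMS}: at $\cg=0.00018$ and $\mom\approx142$ they find $\re\freq\approx138$ and $|\im\freq|\approx5.7\times10^{-6}$. There eq.~\eqref{eq:s0} gives $s_0=0.236$, and $S=8.16$. Eq.~\eqref{eq:sheardisp} at $s=s_0$ yields $\re\freq=138.0$ and $|\im\freq|=5.9\times10^{-6}$, with no fitted parameter.

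\paragraph{Exact low-temperature exponents:} Let $L=\ln(1/\cg)$ and $I(0)=\frac13\mathrm B(\frac13,\frac32)\approx0.841$. \emph{As $\cg\to0$, the smallest damping on this branch within the window, and the momentum at which it occurs, are}
\begin{equation}\label{eq:law}
|\im\freq_g|\simeq\frac{c^2(3n_1n_2)^{3/2}}{\pi C_\tau(1-c^2)^2}\,\cg^3\Lambda_g^{9/2},\qquad
\mom_g\simeq\re\freq_g\simeq\frac{4\,\cg^{-5/6}\Lambda_g^{-1/4}}{3\,(3n_1n_2)^{5/12}},\qquad
\Lambda_g=\frac{17\,L}{12\,I(0)},
\end{equation}
\emph{up to factors $1+o(1)$.}

Indeed, the two terms in eq.~\eqref{eq:sheardisp} are $\asymp\cg^3\Lambda^{9/2}$ and $\asymp\cg^{1/6}\Lambda^{5/4}e^{-2\Lambda I(s_0)}$. Moreover $e^{-2\Lambda_gI(0)}=\cg^{17/6}$, and $s_0\to0$ whenever $\Lambda=O(L)$. Fix a small $\eta>0$. For $\Lambda\le(1-\eta)\Lambda_g$, the second term exceeds $\cg^3L^{9/2}$ by a power of $1/\cg$. At $\Lambda=(1+\eta)\Lambda_g$ it is negligible, while the first term continues to grow as $\Lambda^{9/2}$. So the minimum lies at $\Lambda=\Lambda_g(1+o(1))$ and is given by the first term. Substituting $s^4\simeq3n_1n_2\cg^2\Lambda^3$ and $k=\Lambda s_0^{-5/3}$ gives eq.~\eqref{eq:law}.

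The local exponents of eq.~\eqref{eq:law} are $3-9/(2L)$ for the damping and $5/6-1/(4L)$ for $1/\mom_g$. At the representative coupling $\cg=0.0005$ of~\cite{MMMS} they equal $2.41$ and $0.80$, close to the fitted $2.384$ and $0.8$. The fitted values are therefore effective exponents, and at low temperature the modes live parametrically longer than the fit implies.

The shear lifetime is nevertheless only a power law. The viscous term in eq.~\eqref{eq:shear} vanishes only at $X=Y$, which requires $U>1>V$. At such velocities there is no tunnelling barrier. The sound channel is different in this respect.

\subsection{Sound channel}

\paragraph{Dark points:} We call a real $U_*$ a dark point if $\mathsf K$ is regular there and $K_{21}(U_*)=0$. Then $K_{12}(U_*)=0$ too, so the right side of eq.~\eqref{eq:sound} vanishes to second order.

To find dark points, we look for a solution of eq.~\eqref{eq:K} with $\bm\phi=(1,\chi)$ and $\tilde e=\tilde\varpi=0$. Put $\mu=(1-\epsilon V\Vt)/(3\rho)$. Eq.~\eqref{eq:kin} gives $\varpi=\mu\chi$ and $e=1+\rt\Vt\chi$. The two rows of $\bm\varpi=\mathsf L\bm\phi$ become
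\begin{equation}\label{eq:dark}
\frac{U_*}{1-\epsilon}=\frac{\kappa\rho-H_{22}\,\chi}{3\rho-(1+2\epsilon)\chi}=\frac{H_{11}+(\mu-\kappa\rt)\chi}{1+2\epsilon-3\rt\chi},
\end{equation}
which is a quadratic equation for $\chi$. A real root gives a dark point if $1+\mathsf N\mathsf L$ is invertible there. Since $K_{11}=\varpi/e$,
\begin{equation}\label{eq:Astar}
\cA_*:=\cA(U_*)=\frac{\mu\chi}{1+\rt\Vt\chi}-U_*+\frac V2 .
\end{equation}
Differentiating eq.~\eqref{eq:K} gives $\mathsf K'=(1+\mathsf L\mathsf N)^{-1}\mathsf M(1+\mathsf N\mathsf L)^{-1}$. Hence $\langle\bm e,\mathsf K'\bm e\rangle=\langle\bm\phi,\mathsf M\bm\phi\rangle$, that is,
\begin{equation}\label{eq:Aprime}
\cA'(U_*)=\frac{(1+2\epsilon)(1+\chi^2\rt/\rho)-6\rt\chi}{(1-\epsilon)(1+\rt\Vt\chi)^2}-1 .
\end{equation}
Finally we set
\begin{equation}
s_*=\sqrt{1-\frac{U_*}V},\qquad\cE=\frac{\cA'(U_*)}{\cA_*}+\frac1{2(V-U_*)} .
\end{equation}

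\paragraph{Exponentially long-lived PTC modes:} Consider a family of equilibria, each with a dark point, along which
\begin{itemize}
\item[(i)] $U_*$, $V-U_*$ and $\Vt$ stay above a positive constant, and $\mathsf K$ is holomorphic and uniformly bounded on a disc of fixed radius about $U_*$;
\item[(ii)] $\cA_*$ is positive and tends to zero;
\item[(iii)] $\cE$ stays above a positive constant.
\end{itemize}
\emph{Once $\cA_*$ is small enough, there is a real momentum $q_*$ at which the sound channel has a pair of QNM $\pm\omega_*-i\Gamma_*$, with}
\begin{equation}\label{eq:kstar}
k_*=\Big(\frac{3Vs_*}{\cA_*}\Big)^{1/3}+O(1),\qquad\omega_*=\sqrt{U_*}\,q_*\big(1+O(e^{-\alpha\omega_*/T})\big),
\end{equation}
\begin{equation}\label{eq:main}
\boxed{\;\frac{\Gamma_*}{\omega_*}=\frac{1+O(1/k_*)}{2U_*\,\cE}\;e^{-\alpha\,\omega_*/T},\qquad\alpha=\frac{3\,s_*^{5/3}I(s_*)}{2\pi\sqrt{1-s_*^2}}\;}
\end{equation}
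We first prove this statement and then exhibit two families that satisfy (i)--(iii).

By (i), $s_*$ stays in a compact subset of $(0,1)$, so $\Lambda\asymp k$. Eqs.~\eqref{eq:nu} and~\eqref{eq:m} show that, for large $k$, $\Delta$ is holomorphic on a fixed disc about $U_*$ and
\begin{equation}\label{eq:Delta}
\Delta=\frac{3s}{k^3}\big(1+O(1/k)\big).
\end{equation}
For real $U$, $\Delta$ is a real M\"obius function of $m$. Eq.~\eqref{eq:Imm} then gives
\begin{equation}\label{eq:ImDelta}
\im\Delta=-\frac{3\,(k^8+36\Omega^2)}{|k^6-6k^2m+18|^2}\,\im m=-\frac{3s}{k^3}\,e^{-2S}\big(1+O(1/k)\big).
\end{equation}
By (ii), eq.~\eqref{eq:Delta} and the intermediate value theorem, there is a real $k_*$ as in eq.~\eqref{eq:kstar} for which $V\re\Delta(U_*)=\cA_*$. Fix $k=k_*$, and let $D(U)$ be the left side of eq.~\eqref{eq:sound} minus the right side. The right side vanishes at $U_*$, so
\begin{equation}
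D(U_*)=i\cA_*\,e^{-2S}\big(1+O(1/k)\big).
\end{equation}

We next bound the viscous term near $U_*$. At $U_*$, $K_{22}$ is real and $|\im\tilde\nu|\asymp1/k$. Hence $|K_{22}-\Vt\tilde\nu|\ge\mathrm{const}/k$ on the disc $|U-U_*|\le2k^{-5}$. On that disc $K_{12}K_{21}=O(k^{-10})$, so the right side of eq.~\eqref{eq:sound} is $O(k^{-9})$. By Cauchy's estimate its derivative is $O(k^{-4})$ for $|U-U_*|\le k^{-5}$.

On this smaller disc $\cA'=\cA'(U_*)+O(k^{-5})$. Cauchy's estimate applied to eq.~\eqref{eq:Delta} gives $-V\partial_U\Delta=\cA_*/[2(V-U_*)]+O(k^{-4})$. Since $\cA_*\asymp k^{-3}$, condition (iii) yields
\begin{equation}
D'(U)=\cA_*\cE\,\big(1+O(1/k)\big).
\end{equation}
Because $e^{-2S}\ll k^{-5}$, eq.~\eqref{eq:newton} applies and gives a zero at $U=U_*-ie^{-2S}\cE^{-1}(1+O(1/k))$. Finally $\omega=q_*\sqrt U$, and $k=3\sqrt{U_*}\,q_*/(4\pi T\sqrt{1-s_*^2})$ gives $2S=\alpha\sqrt{U_*}\,q_*/T$. This proves eqs.~\eqref{eq:kstar} and~\eqref{eq:main}.

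\paragraph{Divergent lifetime at a finite temperature:} \emph{Let $\mathscr R=2$ and $n_2=1$, as in~\cite{MMMS}. There are a temperature $T_c$ with $0.029<\gamma T_c^3<0.044$ and a constant $C>0$ such that, for all $T$ slightly below $T_c$, the sound channel has an oscillating pair of QNM with}
\begin{equation}\label{eq:Tc}
0<\frac{\Gamma_*}{T}\le\exp\!\Big[-C\Big(1-\frac T{T_c}\Big)^{-1/3}\Big].
\end{equation}
\emph{The value of $T_c$ does not depend on $C_\eta$ or $C_\tau$.}

Consider the segment $0.40\le\rho\le0.41$ of the equilibrium curve~\eqref{eq:global}. Appendix~\ref{app:bounds} establishes the following facts.
\begin{itemize}
\item Along the segment $dT/d\rho>0$, and $\cg$ runs from $0.0294$ to $0.0433$.
\item Eq.~\eqref{eq:dark} has a simple root $\chi\in(-1,0)$. At this root $0.12<U_*<0.18$, $V>0.58$, and $1+\mathsf N\mathsf L$ is invertible.
\item $\cA_*$ is positive at the cold end of the segment and negative at the hot end.
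\end{itemize}
The root is simple, so $\cA_*$ is an analytic function of $T$. Let $T_c$ be its first zero on the segment. Condition (i) holds by compactness, and (ii) holds as $T\uparrow T_c$. For $-1<\chi<0$, the fraction in eq.~\eqref{eq:Aprime} has a numerator larger than one and a denominator between zero and one. So $\cA'(U_*)>0$, which gives (iii). Analyticity implies $\cA_*\le\mathrm{const}\,(1-T/T_c)$. Thus $\omega_*/T\asymp k_*\ge\mathrm{const}\,(1-T/T_c)^{-1/3}$, and eq.~\eqref{eq:main} gives eq.~\eqref{eq:Tc}.

Since $\chi\neq0$ at $T_c$, the velocities of both sectors oscillate with comparable amplitudes. To indicate the size of the effect, we evaluate the leading terms of eqs.~\eqref{eq:kstar} and~\eqref{eq:main} at the cold end, $\cg=0.0294$. They give $\mom_*\approx13$, $\re\freq\approx5.2$ and $|\im\freq|\approx4\times10^{-7}$. This is a leading-order estimate, which the numerical method of~\cite{MMMS} could test directly.

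\paragraph{Exponential lifetimes without tuning the temperature:} \emph{Fix any $\mathscr R>1$ and any temperature with}
\begin{equation}\label{eq:window}
\frac{3-\sqrt7}{8}<\gamma n_1T^3<\frac12 .
\end{equation}
\emph{For $n_2/n_1$ small enough, the equilibrium that continues the one at $n_2=0$ has a pair of sound modes obeying eq.~\eqref{eq:main}, with $\ln(\omega_*/\Gamma_*)\asymp\omega_*/T\asymp(n_1/n_2)^{1/3}$.}

In this limit $\rt\asymp n_2/n_1$, $\zeta=O(\rt)$ and $\rho=\gamma n_1T^3+O(\rt)$. We use $\rho=(1-\Vt)/(2+\Vt)$ and $j=\rho(2-3\Vt)/\Vt$. Eq.~\eqref{eq:H} gives
\begin{equation}
\kappa=\tfrac34(2+\Vt)+O(\rt),\qquad H_{22}=\tfrac12\Vt+O(\rt),\qquad H_{11}=\tfrac12V-\tfrac12\kappa\rt j+O(\rt^2).
\end{equation}
Put $\chi=\frac32\rho w$. At $\rt=0$, eq.~\eqref{eq:dark} reduces to $U_*=(1+w)/2$ and $(w-\Vt)(w-1)=0$. The simple root $w=\Vt$ persists for small $\rt$, so
\begin{equation}
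U_*=\tfrac12(1+\Vt)+O(\rt).
\end{equation}
The dark velocity thus lies between the light speeds of the two sectors. At $\rt=0$ the matrix $1+\mathsf N\mathsf L$ is triangular with unit diagonal, so (i) holds.

In eq.~\eqref{eq:Astar} we substitute $\mu\chi=L_{11}+L_{12}\chi$ and expand to first order in $\rt$:
\begin{align}
\cA_*&=3\epsilon U_*+\tfrac12\kappa\rt j+\rt(\kappa-3U_*)\chi-\rt\Vt\chi\big(U_*-\tfrac12\big)+O(\rt^2)\nonumber\\
&=\frac{3\epsilon\,(1-\Vt)}{8\Vt}\big(4+4\Vt+5\Vt^2+2\Vt^3\big)+O(\rt^2).
\end{align}
This proves (ii) and shows that $k_*\asymp(n_1/n_2)^{1/3}$. Similarly, eq.~\eqref{eq:Aprime} gives $\cA'(U_*)=3\epsilon(1-3\Vt-\frac14\Vt^2)+O(\rt^2)$. Therefore
\begin{equation}
\cE=\frac{4+12\Vt-19\Vt^2}{(1-\Vt)(4+4\Vt+5\Vt^2+2\Vt^3)}+O(\rt).
\end{equation}
The leading term is positive for $\Vt<(6+4\sqrt7)/19$, that is, for $\rho>(3-\sqrt7)/8$. This proves (iii) and hence the claim. The lower end of the window is $\cg\approx0.0012$, close to the value $0.0015$ near which~\cite{MMMS} observed the least sound damping.

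\paragraph{A check from the inhomogeneous zero mode:} The static limit offers an independent test of eq.~\eqref{eq:sound} at high temperature. At $\omega=0$ the equation reduces to
\begin{equation}
V\Delta=\frac V2+\frac1{N_{11}-(\mathsf H^{-1})_{11}} .
\end{equation}
The left side falls as $3V/k^3$, so the momentum $\mom_0$ of the zero mode must diverge where the right side vanishes. For the parameters of~\cite{MMMS}, the right side is $0.031$ at $\rho=0.41$ and $-0.0004$ at $\rho=0.427$, where $\cg\approx0.18$. This agrees with the rapid growth of $\mom_0$ reported in~\cite{MMMS} for $\cg\gtrsim0.17$.

\section{Discussion}\label{sec:discussion}

A hybrid mode can lose energy through the viscosity of the hard sector or through the horizon. In the shear channel these two losses compete, and their balance gives the power law~\eqref{eq:law}. In the sound channel the viscous loss vanishes at a dark point while the tunnelling barrier is still present. What remains is the rate~\eqref{eq:main}, which has the exponential form expected of a prethermal time crystal. The temperature plays the role of the local energy scale, and the system selects the large frequency without a drive.

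The dark point is fixed by the Ward identities, the equation of state and the coupling. Our proof used the MIS equation only to keep $K_{22}-\Vt\tilde\nu$ away from zero. We therefore expect the same mechanism for other conformal hard sectors.

Three limitations should be kept in mind. First, we have not shown that a nonlinear time-crystal phase exists. The model also has modes in the upper half-plane~\cite{MMRS,MMMS}, which our analysis does not remove, and their effect on the long-lived modes is unknown. Second, the modes lie above the nominal cutoff $\gamma^{-1/3}$, as do those of~\cite{MMMS}. Their quoted shear mode has $\gamma^{1/3}q\approx25$, our sound mode at $\cg=0.0294$ has $\gamma^{1/3}q\approx13$, and $q_*$ diverges in both of our limits. The results are thus properties of the model as defined, and higher-derivative couplings or $1/N$ effects could limit the lifetime. Third, eq.~\eqref{eq:main} holds at one value of $|q|$. Away from the dark velocity, the viscous term in eq.~\eqref{eq:sound} returns at second order.

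\appendix

\section{Near-boundary expansions and the holographic response}\label{app:bulk}

We set $a=b=1$ and use units in which the horizon radius and $p$ equal one. Since $\nu=\varpi/e$ is invariant, we may choose a boundary gauge in which only $G_d=h_0$ is nonzero. This is possible when $\Omega\neq0$ and, in the sound channel, $\Sigma:=\Omega^2-k^2/2\neq0$. The final formulae extend by continuity. In ingoing Bondi--Sachs gauge,
\begin{equation}
z^2ds^2=-(f+\delta f)\,dt^2-2\,dt\,dz+2A\,dt\,dx^i+(\delta_{kl}+h_{kl})\,dx^kdx^l .
\end{equation}
In the shear channel $x^i=x$ and $h_{xy}=h$. In the sound channel $x^i=y$ and $h_{yy}=-h_{xx}=h$. Perturbations are proportional to $e^{-i\Omega t+iky}$, with $h(0)=h_0$ and $A(0)=0$. The ingoing condition is regularity at $z=1$.

We linearize the Bondi--Sachs main equations, eqs.~(28)--(32) of~\cite{MW}, with time reversed. The cosmological constant enters only through the background $f$. The first equation allows the choice $g_{tz}=-1/z^2$ made above. With primes denoting $\partial_z$, the second and the last become, in both channels,
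\begin{equation}\label{eq:bondi}
A''-\frac{2A'}z=ikh',\qquad(fh')'-\frac{2fh'}z+2i\Omega\Big(h'-\frac hz\Big)+ik\Big(A'-\frac{2A}z\Big)=0 .
\end{equation}
The remaining one gives $\delta f=0$ in the shear channel and $\delta f=-\frac12k^2h_0z^2+O(z^3)$ in the sound channel. By the Bianchi identities, the other Einstein equations hold everywhere once they hold at the boundary, where they are the conservation laws of $t^{\mu\nu}$~\cite{MW,CFR}.

Put $\psi=A'/z$, so that $ikh'=z\psi'-\psi$. Multiply the second equation in~\eqref{eq:bondi} by $z$. Its value at $z=0$ gives $h'(0)=-i\Omega h_0$, or $\psi(0)=-\Omega kh_0$. Its derivative is proportional to $z^2(\mathcal L\psi)'$, where
\begin{equation}
\mathcal L\psi:=(f\psi')'+2i\Omega\psi'-(k^2-3z)\psi .
\end{equation}
Hence $\mathcal L\psi=C_0$ is constant. For $C_0=0$, $\Psi=e^{i\Omega r}\psi$ solves eq.~\eqref{eq:RW}. Also $\mathcal L(k^2+3z)=6i\Omega-k^4$. The regular solution is therefore a multiple of $e^{-i\Omega r}\Psi$ plus $\beta\,(k^2+3z)$, for some constant $\beta$. With $\psi_*:=\psi'(0)+i\Omega\psi(0)$,
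\begin{equation}\label{eq:psistar}
C_0=\beta\,(6i\Omega-k^4),\qquad\psi_*=m\,\psi(0)+\beta\,(3+i\Omega k^2-k^2m).
\end{equation}

The renormalized Brown--York tensor~\cite{BK} gives the momentum density $J=t^t{}_i$ and the stress,
\begin{align}
J&=-\lim_{z\to0}\Big[\frac{A'-ik\,\delta f}{z^2}+\frac{\Omega k\,h}z\Big]=\begin{cases}-\psi_*&\text{(shear)},\\-\psi_*-\frac i2k^3h_0&\text{(sound)},\end{cases}\\
\Pi&=\lim_{z\to0}\Big[\frac{h'+i\Omega h+ikA}{z^2}-\frac{\Omega^2h}z\Big]=\frac{C_0/2-i\Omega\psi_*}{ik}.
\end{align}
In each bracket the first term comes from the extrinsic curvature and the second from the Einstein-tensor counterterm. In the present gauge $\phi=kJ/(3\Omega)$, $e=\phi-h_0$ and $\varpi=\Pi/3$.

\subsection{Shear channel}

Conservation requires $k\Pi=\Omega J$, so $C_0=0$ and $J=\Omega km\,h_0$. Then $\varpi=\Omega^2mh_0/3$ and $e=(k^2m/3-1)h_0$. Their ratio is $\nu_{sh}$ in eq.~\eqref{eq:nu}.

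\subsection{Sound channel}

Energy conservation fixes the free $z^3$ coefficient of $\delta f$ so that the energy perturbation is $kJ/\Omega$. Momentum conservation then reads $\Omega k\Pi=\Sigma J$, or $k^2\psi_*+i\Omega C_0=i\Sigma k^3h_0$. With eq.~\eqref{eq:psistar} this gives
\begin{equation}
\beta=-\frac{k^3(\Omega m+i\Sigma)}{6\Sigma+k^4m}\,h_0,\qquad J=\Omega k\,\frac{6\Omega^2m-k^4\Sigma}{6\Sigma+k^4m}\,h_0,\qquad e=-\frac{\Sigma\,(k^6-6k^2m+18)}{3\,(6\Sigma+k^4m)}\,h_0 .
\end{equation}
Since $\varpi=\Sigma\phi/k^2$, we have $\nu_{so}=(\Sigma/k^2)(1+h_0/e)$, which is eq.~\eqref{eq:nu}. Both $\nu_{sh}$ and $\nu_{so}$ tend to $-\Omega^2m/3$ as $k\to0$, as isotropy requires.

\section{The tunnelling estimate}\label{app:wkb}

We use the Liouville--Green theorem with error bounds~\cite[ch.~6, theorem~11.1]{Olver}. Consider $\Psi''=(Q+G)\Psi$, where primes now denote $\partial_r$. Suppose that $Q$ and $G$ are holomorphic and $Q\neq0$ near a path running to infinity, along which the real part of $\Phi=\int_0^r\sqrt Q\,dr$ is nondecreasing. Then there is a solution $Q^{-1/4}e^{-\Phi}(1+\varepsilon)$ with
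\begin{equation}\label{eq:olver}
|\varepsilon|,\ |Q^{-1/2}\varepsilon'|\le e^{\mathcal V(r)}-1,\qquad\mathcal V(r)=\int_r^\infty\big|Q^{-1/4}(Q^{-1/4})''-GQ^{-1/2}\big|\,|dr| .
\end{equation}
We take $Q=k^2(s^2-z^3)$, $G=-3zf$ and $\sqrt{Q(0)}=ks$, and choose a path that passes above the turning point.

\paragraph{The path:} The function $z(r)$ is holomorphic near $[0,\infty)$. For large $\re r$ it is a convergent series in $e^{-3r}$. Choose $t_1$ so that $|f|\le(1-s_1^2)/10$ for $\re r\ge t_1/2$. The path is the segment $r=te^{i\theta}$, $0\le t\le t_1$, followed by a ray in the direction $e^{i\pi/4}$.

On the segment $\arg z^3=3\theta\,tf/z+O(\theta^2)$, where $tf/z$ is evaluated at real $r=t$ and lies between a positive constant and $1$. So there is $c_1\in(0,1)$ such that $2c_1\theta\le\arg z^3\le4\theta$ for all small $\theta>0$. Fix such a $\theta$ and take $\theta_0\le c_1\theta/2$. Then $s^2$ and $-z^3$ both lie in the sector $-\pi+2c_1\theta\le\arg\le c_1\theta$, whose opening is less than $\pi$. It follows that
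\begin{equation}
|s^2-z^3|\asymp|s|^2+t^3,\qquad\re\big(e^{i\theta}\sqrt Q\big)>0 .
\end{equation}
On the ray $Q=-k^2(1-s^2-f)$. After reducing $\theta_0$ if necessary, $\arg\sqrt Q$ is within $\pi/8$ of $-\pi/2$ there, so $\re(e^{i\pi/4}\sqrt Q)>0$. The path is therefore admissible.

\paragraph{The error:} The ray contributes $O(1/k)$ to $\mathcal V(0)$, because $f$ decays exponentially. The segment contributes at most a constant times
\begin{equation}
\frac1k\int_0^\infty\left[\frac{t^4}{(|s|^2+t^3)^{5/2}}+\frac t{(|s|^2+t^3)^{3/2}}\right]dt=\frac{\mathrm{const}}{k|s|^{5/3}} .
\end{equation}
Thus $\mathcal V(0)=O(\Lambda^{-1})$. The ingoing solution is $e^{i\Omega r}$ times a convergent series in $e^{-3r}$, and it is holomorphic in $\Omega$ for $\re\Omega>0$. It decays along the ray, so it is a multiple of the solution in eq.~\eqref{eq:olver}. Hence $\Psi(0)\neq0$ for large $\Lambda$, and $m$ is holomorphic. Since $Q'(0)=0$, eq.~\eqref{eq:m} follows.

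\paragraph{The imaginary part:} Let $s$ be real. The bounds above hold for all smaller angles $\theta$, so $Q$ has no zero strictly between the path and the real axis. We may therefore deform $\int_0^\infty(\sqrt Q+i\Omega)\,dr$ to the real axis. Its real part comes only from the barrier and equals
\begin{equation}
k\int_0^{s^{2/3}}\frac{\sqrt{s^2-z^3}}{1-z^3}\,dz=S .
\end{equation}
Normalizing $\Psi\simeq e^{i\Omega r}$ then gives $|\Psi(0)|^2=(\Omega/ks)\,e^{2S}(1+O(\Lambda^{-1}))$. On the real axis the flux $\im(\bar\Psi\Psi')$ is constant and equals $\Omega$. So $\im m=\Omega/|\Psi(0)|^2$, which is eq.~\eqref{eq:Imm}.

\section{Bounds near the critical temperature}\label{app:bounds}

Let $\mathscr R=2$, so that $\xi=10\rho\rt$, and let $n_1/n_2=32\pi^3/27\approx36.748$. By eq.~\eqref{eq:global}, $\rt$ increases with $\rho$. The segment $0.40\le\rho\le0.41$ therefore has $0.14<\rt<0.16$; its end points are in the table below. For $\rho>1/5$, both partial derivatives of $\rho(1-2\rt)^2/(1-\xi)^2$ are positive, so $dT/d\rho>0$.

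In this box, bounding each factor in the definitions separately gives
\begin{equation}
\begin{gathered}
\epsilon\in[0.056,0.066],\quad\zeta\in[0.417,0.443],\quad j\in[4.4,5.2],\quad\tilde j\in[0.023,0.066],\\
V\in[0.58,0.64],\quad\Vt\in[0.12,0.15],\quad\mu>0.80,\quad B\in[4.63,5.13],\quad\tilde B\in[2.28,2.35].
\end{gathered}
\end{equation}
Eq.~\eqref{eq:H} then gives
\begin{equation}
\kappa\in[0.41,0.51],\qquad H_{11}\in[0.29,0.37],\qquad H_{22}\in[0.16,0.20].
\end{equation}

For $\chi\le0$, both denominators in eq.~\eqref{eq:dark} are positive. The middle expression there is a weighted mean of $\kappa/3$ and $H_{22}/(1+2\epsilon)$, so it lies in $[0.13,0.18]$. The last expression exceeds $0.25$ at $\chi=0$ and is negative at $\chi=-1$. The quadratic therefore changes sign on $(-1,0)$ and has exactly one root there, which is simple. At this root $0.12<U_*<0.18$. In the maximum row-sum norm, the same bounds give $\|\mathsf L\|<0.3$ and $\|\mathsf N\|<1.4$. Hence $1+\mathsf N\mathsf L$ is invertible.

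It remains to evaluate $\cA_*$ at the ends of the segment. Substitution in eqs.~\eqref{eq:eq}, \eqref{eq:global} and~\eqref{eq:H} gives
\begin{center}
\begin{tabular}{c|cccccccc}
$\rho$&$\rt$&$\cg$&$V$&$\Vt$&$\kappa$&$H_{11}$&$H_{22}$&$\mu$\\\hline
$0.40$&$0.1406$&$0.0294$&$0.6302$&$0.1429$&$0.4937$&$0.3389$&$0.1868$&$0.8291$\\
$0.41$&$0.1596$&$0.0433$&$0.5871$&$0.1277$&$0.4222$&$0.3268$&$0.1756$&$0.8090$
\end{tabular}
\end{center}
Eqs.~\eqref{eq:dark} and~\eqref{eq:Astar} then give
\begin{center}
\begin{tabular}{c|cccc}
$\rho$&quadratic&$\chi$&$U_*$&$\cA_*$\\\hline
$0.40$&$0.9239\chi^2-0.8257\chi-0.1870$&$-0.1873$&$0.1558$&$+0.0035$\\
$0.41$&$0.9228\chi^2-0.8241\chi-0.2062$&$-0.2038$&$0.1337$&$-0.0057$
\end{tabular}
\end{center}
With $U_*$ taken from the middle expression in eq.~\eqref{eq:dark}, an error of $10^{-3}$ in $\chi$ changes $\cA_*$ by less than $10^{-3}$. Rounding therefore cannot affect either sign.

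\end{document}
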